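\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,float}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\core}{\mathit{core}}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathbf O}

\begin{document}
\title{McNaughton games in single exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a McNaughton game, the winner of a play depends on which of $k$ marked vertices are visited infinitely often. The known algorithms take time factorial in $k$ or exponential in the size of the whole arena. We solve these games in time $\OO(2^km+k3^k)$, where $m$ is the number of edges. For Rabin conditions, Streett conditions and explicitly listed conditions we obtain $2^k$ times a polynomial in the input size. We then show that the bases $3$ and $2$ are optimal, unless exhaustive search for circuit satisfiability can be beaten by an exponential factor. For the base $3$ the assumption concerns circuits of small linear depth. As an application, emptiness of M\"uller, Rabin and Streett tree automata is decidable in time single exponential in the number of states.
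\end{abstract}

\section{Introduction}

\subsection{McNaughton games}
Games on finite graphs are the standard model for the synthesis of reactive systems and for decision problems about automata on infinite trees. We study them in the form introduced by McNaughton \cite{mcn}. A \emph{McNaughton game} $\G$ consists of the following data.
\begin{itemize}
\item An \emph{arena}: a finite directed graph $(V,E)$ in which every vertex has a successor, with $V$ partitioned into the positions $V_0$ of player 0 and $V_1$ of player 1.
\item A set $W\subseteq V$ of \emph{marked} vertices.
\item A winning condition $\Omega\subseteq 2^W$.
\end{itemize}
Throughout, $k=|W|$ and $m=|E|$. A token moves along the edges, and the owner of the current vertex chooses each move. Let $\Inf(\rho)$ be the set of vertices that occur infinitely often in the resulting play $\rho$. Player 0 wins $\rho$ if $\Inf(\rho)\cap W\in\Omega$, and player 1 wins it otherwise. From each vertex one of the players has a winning strategy \cite{gh,mcn}. To \emph{solve} $\G$ is to find the two winning regions. We do not require the arena to be bipartite. It can be made so by subdividing edges, which leaves $k$ unchanged.

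Unless we say otherwise, $\Omega$ is given as a table of $2^k$ bits. It is \emph{explicitly given} if its members are listed. A \emph{Rabin condition} is given by pairs $(A_1,A_1'),\dots,(A_r,A_r')$ of subsets of $W$, and consists of the sets that meet $A_i$ and miss $A_i'$ for some $i$. A \emph{Streett condition} is the complement of a Rabin condition.

The case $W=V$ is that of M\"uller games. Horn \cite{horn} gave a polynomial time algorithm for explicitly given M\"uller games. Liang, Khoussainov, Takisaka and Xiao \cite{lktx} gave a new proof of its correctness and made it faster by means of connectivity games; see also Comin and Rizzi \cite{cr}. Unmarked vertices destroy this tractability: Hunter and Dawar \cite{hd} showed that explicitly given McNaughton games are PSPACE-complete. The question is therefore how fast the running time must grow with $k$.

McNaughton's algorithm has a factor $k!$ in its running time. Nerode, Remmel and Yakhnis \cite{nry} improved it to $\OO(k!\,km)$. For conditions on colours or pairs, recent algorithms \cite{cjkls,mst,hjp} again have a factorial or larger dependence on the parameter. Liang, Khoussainov and Xiao \cite{lkx} avoided the factorial by dynamic programming over subarenas, at the price of a factor $2^{|V|}$. They asked whether, for McNaughton games, this factor can be replaced by $2^{|W|}$. We know of no earlier bound of the form $2^{o(k\log k)}m^{\OO(1)}$.

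\subsection{Windows}
The factorial cannot be removed by building a smaller memory automaton, because winning strategies may need factorially many memory states \cite{djw}. We look instead at the classical recursion \cite{mcn,zielonka}. It removes marked vertices one after another, each as a target for one of the players, and it has a branch for every order of removal. We keep track only of which player received each removed vertex.

\begin{definition}
A {\bf window} is a pair $(P,U)$ with $P\subseteq U\subseteq W$. Its {\bf interior} is $U\setminus P$. The game $\G[P,U]$ is played on the arena of $\G$. It stops with a win for player 0 as soon as the token is in $P$, and with a win for player 1 as soon as the token is in $W\setminus U$. A play that never stops is judged by $\Omega$.
\end{definition}

There are $3^k$ windows, and $\G[\emptyset,W]$ is $\G$. Our algorithms differ in how many windows they examine. Our main lower bound shows how a game can hide a search through almost all of them, in the exponential sense.

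\subsection{Our contributions}
We determine the base of the exponent for three kinds of winning conditions. The upper bounds are unconditional. The lower bounds are reductions from satisfiability.

\smallskip\noindent
{\bf 1.} We express the solution of a window through the solutions of smaller windows [Theorem \ref{T:char}]. This solves every McNaughton game in time $\OO(2^km+k3^k)$ [Theorem \ref{T:general}].

\smallskip\noindent
{\bf 2.} We obtain the factor $2^k$ asked for in \cite{lkx} in two cases. The first is that of explicitly given conditions, with a polynomial dependence on $|\Omega|$ [Theorem \ref{T:explicit}]. The second is that of Rabin and Streett conditions [Theorem \ref{T:rabin}]. Here we show that one set, stored for each $U$, serves all the windows $(P,U)$ that need to be solved.

\smallskip\noindent
{\bf 3.} For general conditions, an algorithm with running time $(3-\varepsilon)^km^{\OO(1)}$ would decide satisfiability of circuits with $N$ inputs and depth $\delta N$ in time $\OO(2^{(1-\delta)N})$, for some $\delta>0$ [Theorem \ref{T:three}]. In the two special cases, a base below $2$ would give an exponential saving for circuits of any depth [Theorem \ref{T:two}].

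Abboud, Hansen, Vassilevska Williams and Williams \cite{ahvw} proposed the hardness of such satisfiability problems as a basis for lower bounds. Earlier exponential lower bounds for these games \cite{cjkls,cppst} assume the Exponential Time Hypothesis, whose refutation has been announced \cite{eth}. We do not use that hypothesis. To our knowledge, no saving of the above kind is known even for formulas of arbitrary polynomial size.

\section{A characterization theorem}

We write $X+v$ for $X\cup\{v\}$ and $X-v$ for $X\setminus\{v\}$. Each $\G[P,U]$ becomes a McNaughton game when its stopping vertices are turned into loops, so it is determined. Let $\Win(P,U)$ be the set of marked vertices from which player 0 wins it. Thus $P\subseteq\Win(P,U)\subseteq U$. We say that \emph{player 0 wins the window} if $\Win(P,U)=U$, and that \emph{player 1 wins the window} if $\Win(P,U)=P$.

The game $\G[X,X]$ stops at the first marked vertex. All its infinite plays have the same winner, who depends only on whether $\emptyset\in\Omega$. It is therefore a reachability game for one of the players, and can be solved in time $\OO(m)$.

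\begin{definition}
For $X\subseteq W$, let $Z$ be the winning region of player 0 in $\G[X,X]$. The set $F(X)$ consists of the vertices of $W\cap V_0$ with some successor in $Z$ and the vertices of $W\cap V_1$ with all successors in $Z$.
\end{definition}

So from $F(X)$ player 0 can ensure that the next marked vertex lies in $X$, or else win without returning to $W$. From $W\setminus F(X)$ player 1 can do the same with $W\setminus X$.

\begin{lemma}\label{L:basic}
Let $(P,U)$ be a window with interior $R$.
\begin{enumerate}
\item[(a)] $F$ is monotone, and $\Win$ is monotone in both arguments.
\item[(b)] $R\cap F(P)\subseteq\Win(P,U)\subseteq P\cup F(U)$.
\item[(c)] If $P\subseteq P'\subseteq\Win(P,U)\subseteq U'\subseteq U$, then $\G[P',U']$ and $\G[P,U]$ have the same winning regions.
\end{enumerate}
\end{lemma}
\begin{proof}
A winning strategy of player 0 remains winning when $P$ or $U$ is enlarged. This gives (a). Comparing $\G[P,U]$ with $\G[P,P]$ and $\G[U,U]$ after the first move gives (b).

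For (c), note that $\Inf(\rho)$ does not depend on any finite prefix of $\rho$. Hence a winning strategy of player 0 in $\G[P,U]$ never leads to a marked vertex outside $\Win(P,U)$. In $\G[P',U']$ it either stops in $P'$ or produces an infinite winning play. The argument for player 1 is symmetric.
\end{proof}

The next lemma is McNaughton's round-robin argument \cite{mcn}, stated for windows. A version with attractors is used in \cite{lktx}.

\begin{lemma}\label{L:round}
Let $(P,U)$ be a window with interior $R$, and let $X_1,\dots,X_\ell\subseteq R$, where $\ell\ge1$. Call a subset of $R$ a \emph{transversal} if it meets every $X_i$.
\begin{enumerate}
\item[(0)] If $R\subseteq F(U)$, all transversals are in $\Omega$, and player 0 wins every $(P\cup X_i,U)$, then player 0 wins $(P,U)$.
\item[(1)] If $R\cap F(P)=\emptyset$, no transversal is in $\Omega$, and player 1 wins every $(P,U\setminus X_i)$, then player 1 wins $(P,U)$.
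\end{enumerate}
\end{lemma}
\begin{proof}
We prove (0); part (1) follows by exchanging the players. Player 0 plays in phases, running cyclically through $i=1,\dots,\ell$. In phase $i$ she follows a winning strategy for $\G[P\cup X_i,U]$ until the token is in $X_i$. Since $X_i\subseteq F(U)$, she can then ensure that the next marked vertex is in $U$, or win without one. The next phase starts at that vertex.

The token never enters $W\setminus U$. If it enters $P$, or if some phase lasts forever, player 0 wins. Otherwise $\Inf(\rho)\cap W$ is a transversal, and she wins again.
\end{proof}

\begin{theorem}[{\bf Characterization Theorem}]\label{T:char}
Let $(P,U)$ be a window with interior $R\ne\emptyset$.
\begin{itemize}
\item If $R\in\Omega$, put
\[U'=(P\cup F(U))\cap\bigcap_{v\in R}\Win(P+v,U).\]
Then $\Win(P,U)$ equals $U$ if $U'=U$, and equals $\Win(P,U')$ otherwise.
\item If $R\notin\Omega$, put
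\[P'=(R\cap F(P))\cup\bigcup_{v\in R}\Win(P,U-v).\]
Then $\Win(P,U)$ equals $P$ if $P'=P$, and equals $\Win(P',U)$ otherwise.
\end{itemize}
\end{theorem}
\begin{proof}
Let $R\in\Omega$. By Lemma \ref{L:basic}(a,b) we have $\Win(P,U)\subseteq U'\subseteq U$. So $\Win(P,U)=\Win(P,U')$ by Lemma \ref{L:basic}(c). If $U'=U$, then Lemma \ref{L:round}(0) applies to the singletons of $R$, whose only transversal is $R$. The second case is symmetric.
\end{proof}

We will also need to know that a player who wins somewhere has a witness of a simple form.

\begin{lemma}\label{L:witness}
Let $(P,U)$ be a window with interior $R$.
\begin{enumerate}
\item[(0)] If $\Win(P,U)\ne P$ and $R\cap F(P)=\emptyset$, then there is a nonempty $D\subseteq R$ such that $D\in\Omega$ and player 0 wins $(P,P\cup D)$.
\item[(1)] If $\Win(P,U)\ne U$ and $R\subseteq F(U)$, then there is a nonempty $D\subseteq R$ such that $D\notin\Omega$ and player 1 wins $(U\setminus D,U)$.
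\end{enumerate}
\end{lemma}
\begin{proof}
For (0), choose a minimal $D\subseteq R$ with $\Win(P,P\cup D)\ne P$. It is nonempty. By minimality and Lemma \ref{L:basic}(c), player 0 wins $(P,P\cup D)$. By minimality, player 1 wins $(P,(P\cup D)-v)$ for every $v\in D$. If $D\notin\Omega$, then Lemma \ref{L:round}(1) would make player 1 win $(P,P\cup D)$, a contradiction. Part (1) is symmetric.
\end{proof}

\section{Solving McNaughton games efficiently}

\subsection{Efficiency results}
We use the word RAM with words long enough to address the tables below. An operation on subsets of $W$ then takes constant time.

\begin{theorem}\label{T:general}
A McNaughton game can be solved in time $\OO(2^km+k3^k)$.
\end{theorem}

The factor $3^k$ does not multiply the size of the arena. For fixed $k$ the time is linear in $m$.

\begin{theorem}\label{T:explicit}
An explicitly given McNaughton game can be solved in time $\OO(2^k(m+k^2|\Omega|^2))$.
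\end{theorem}

\begin{theorem}\label{T:rabin}
A McNaughton game with a Rabin or Streett condition of $r$ pairs can be solved in time $\OO(2^k(m+k^3+r))$.
\end{theorem}

All three algorithms begin by tabulating $F$ in time $\OO(2^km)$. They then compute $X=\Win(\emptyset,W)$ from $F$ and $\Omega$ alone. Finally they solve $\G[X,X]$, which has the same winning regions as $\G$ by Lemma \ref{L:basic}(c). Only the middle step needs further discussion.

\subsection{A framework for Rabin conditions}
In this subsection $\Omega$ is a Rabin condition. We use only one property of it: the union of two sets outside $\Omega$ is outside $\Omega$. Indeed, if a union meets $A_i$ and misses $A_i'$, then so does one of its parts.

For $R\subseteq W$, let $\core(R)$ be the union of all subsets of $R$ that are not in $\Omega$. If $R$ is a nonempty member of $\Omega$, then $\core(R)\ne R$.

\begin{definition}
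A {\bf refuge} of $U\subseteq W$ is a nonempty set $D\subseteq U\cap F(U)$ such that $D\notin\Omega$ and player 1 wins $(U\setminus D,U)$. Let $\Delta(U)$ be the union of all refuges of $U$. A window $(P,U)$ is {\bf clean} if $\Delta(U')\cap P=\emptyset$ whenever $P\subseteq U'\subseteq U$.
\end{definition}

By Lemma \ref{L:basic}(a) and the union property, the union of two refuges of $U$ is a refuge of $U$. So $\Delta(U)$ is empty or is itself a refuge. In both cases player 1 wins $(U\setminus\Delta(U),U)$. Also, a clean window remains clean when $U$ is decreased.

The table $\Delta$ has only $2^k$ entries. We show that it determines the solutions of all clean windows, and that computing it requires solving clean windows only.

\begin{lemma}\label{L:cleansolve}
Let $(P,U)$ be clean. Given $F$ and the sets $\Delta(U')$ for $U'\subseteq U$, one can compute $\Win(P,U)$ in time $\OO(k)$.
\end{lemma}
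\begin{proof}
Since $P\subseteq U\setminus\Delta(U)$, monotonicity gives $\Win(P,U)\subseteq U\setminus\Delta(U)$. By Lemma \ref{L:basic}(b,c), the replacement
\[U\leftarrow\big(U\cap(P\cup F(U))\big)\setminus\Delta(U)\]
does not change $\Win(P,U)$. It also keeps the window clean. After at most $k$ replacements $U$ is stable. Then $U\setminus P\subseteq F(U)$ and $U$ has no refuge. By Lemma \ref{L:witness}(1), $\Win(P,U)=U$.
\end{proof}

\begin{lemma}\label{L:clean}
The following windows are clean:
\begin{enumerate}
\item[(a)] $(U\setminus F(U),U)$, for every $U\subseteq W$;
\item[(b)] $(U\setminus\core(U\setminus P),U)$, if $(P,U)$ is clean;
\item[(c)] $(P',U)$, if $(P,U)$ is clean, $P\subseteq P'\subseteq U$, and player 0 wins $(P,P')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $U'\subseteq U$ we have $\Delta(U')\subseteq F(U')\subseteq F(U)$.

(b) Let $P\subseteq U'\subseteq U$. The set $\Delta(U')$ is empty, or is a subset of $U\setminus P$ that is not in $\Omega$. Hence it is contained in $\core(U\setminus P)$.

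(c) Let $P'\subseteq U'\subseteq U$ and $D=\Delta(U')$. Since $(P,U)$ is clean, $P\subseteq U'\setminus D$. Monotonicity gives
\[P'=\Win(P,P')\subseteq\Win(U'\setminus D,U')=U'\setminus D.\qedhere\]
\end{proof}

\begin{figure}[H]
\centering\footnotesize
\begin{tabular}{l}
set \textbf{function} REFUGE(set $U$)\\
\hspace*{3mm}$P\leftarrow U\setminus F(U)$\\
\hspace*{3mm}\textbf{while} $P\ne U$ \textbf{do}\\
\hspace*{6mm}$R\leftarrow U\setminus P$\\
\hspace*{6mm}\textbf{if} $R\in\Omega$ \textbf{then} $P\leftarrow U\setminus\core(R)$\\
\hspace*{6mm}\textbf{else if} $R\cap F(P)\ne\emptyset$ \textbf{then} $P\leftarrow P\cup(R\cap F(P))$\\
\hspace*{6mm}\textbf{else if} $\Win(P,U-v)\ne P$ for some $v\in R$ \textbf{then}\\
\hspace*{9mm}$P\leftarrow\Win(P,U-v)$\\
\hspace*{6mm}\textbf{else return} $R$\\
\hspace*{3mm}\textbf{end}\\
\hspace*{3mm}\textbf{return} $\emptyset$
\end{tabular}
\caption{Computing $\Delta(U)$}\label{F:refuge}
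\end{figure}

\begin{lemma}\label{L:refuge}
Given $F$, $\Omega$, $\core$ and the sets $\Delta(U')$ for $U'\subsetneq U$, the function in Figure \ref{F:refuge} computes $\Delta(U)$ in time $\OO(k^3)$.
\end{lemma}
\begin{proof}
The window $(P,U)$ is always clean. This holds initially by Lemma \ref{L:clean}(a), and the first update preserves it by Lemma \ref{L:clean}(b). Each of the other two updates replaces $P$ by a set $P'$ such that player 0 wins $(P,P')$, by Lemma \ref{L:basic}(b) and (c) respectively. So Lemma \ref{L:clean}(c) applies to them.

It follows that each $(P,U-v)$ is clean and can be solved by Lemma \ref{L:cleansolve}. An iteration thus takes time $\OO(k^2)$. Every update enlarges $P$, so there are at most $k$ iterations.

Cleanliness gives $\Delta(U)\subseteq U\setminus P$ throughout. If $P$ reaches $U$, then $\Delta(U)=\emptyset$. If the function returns $R$, then $R\subseteq F(U)$ and $R\notin\Omega$, and player 1 wins $(P,U)$ by Theorem \ref{T:char}. So $R$ is a refuge, and $R=\Delta(U)$.
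\end{proof}

\subsection{Proofs of Theorems \ref{T:general}, \ref{T:explicit} and \ref{T:rabin}}

\begin{proof}[Proof of Theorem \ref{T:general}]
Store $\Win(P,U)$ in an array indexed by the $3^k$ windows, and fill it in order of increasing size of the interior. We have $\Win(P,P)=P$. By Theorem \ref{T:char}, every other entry is obtained in time $\OO(k)$ from entries with smaller interiors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
For each nonempty $D\in\Omega$ and each $P\subseteq W\setminus D$, we compute a bit $b(P,D)$ that says whether player 0 wins $(P,P\cup D)$.

Suppose that these bits are known for all $D$ of size at most $|U\setminus P|$. Then $\Win(P,U)$ can be found as follows. Add to $P$ the set $(U\setminus P)\cap F(P)$ if it is nonempty. Otherwise add some $D\subseteq U\setminus P$ with $b(P,D)=1$. Repeat while possible. By Lemma \ref{L:basic} these steps preserve $\Win(P,U)$, and by Lemma \ref{L:witness}(0) they end with $P=\Win(P,U)$. The time is $\OO(k(|\Omega|+1))$.

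By Theorem \ref{T:char}, $b(P,D)=1$ if and only if $D\subseteq F(P\cup D)$ and player 0 wins $(P+v,P\cup D)$ for all $v\in D$. These windows have interiors smaller than $D$. Processing the sets $D$ by increasing size, we obtain each of the at most $2^k|\Omega|$ bits in time $\OO(k^2|\Omega|)$. Then we solve $(\emptyset,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rabin}]
A Streett condition becomes a Rabin condition when the players are exchanged. For a Rabin condition, tabulate $\Omega$ in time $\OO(2^k(r+1))$. Tabulate $\core$ in time $\OO(k2^k)$, using that $\core(R)$ is $R$ if $R\notin\Omega$ and is $\bigcup_{v\in R}\core(R-v)$ otherwise. Compute all sets $\Delta(U)$, by increasing size of $U$, with Lemma \ref{L:refuge}. The window $(\emptyset,W)$ is clean, so Lemma \ref{L:cleansolve} solves it.
\end{proof}

\section{Optimality of the bases}

\subsection{Hardness results}
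Circuits have AND and OR gates of fan-in two, and NOT gates. Logarithms are to base 2.

\begin{theorem}\label{T:three}
Suppose that McNaughton games can be solved in time $(3-\varepsilon)^km^{\OO(1)}$ for some $\varepsilon>0$. Then, for some $\delta>0$, satisfiability of circuits with $N$ inputs and depth at most $\delta N$ can be decided in time $\OO(2^{(1-\delta)N})$.
\end{theorem}

Every formula of size $2^{o(N)}$ can be rebalanced to depth $o(N)$, so the conclusion covers all such formulas.

\begin{theorem}\label{T:two}
Suppose that, for some $\varepsilon>0$, one of the following classes of McNaughton games can be solved in time $(2-\varepsilon)^km^{\OO(1)}$:
\begin{enumerate}
\item[(a)] games with $\OO(k)$ Rabin pairs, or with $\OO(k)$ Streett pairs;
\item[(b)] explicitly given games with $|\Omega|=\OO(k)$.
\end{enumerate}
Then, for some $\delta>0$, satisfiability of circuits with $N$ inputs and size $L\ge N$ can be decided in time $2^{(1-\delta)N}L^{\OO(1)}$.
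\end{theorem}

We use the usual translation of monotone circuits into arenas. An OR gate belongs to player 0, an AND gate belongs to player 1, and each gate has edges to its inputs. Gates are unmarked, and the variables are marked vertices. From the output gate, player 0 can force the token to reach $X\subseteq W$ as its first marked vertex exactly when the circuit is true on $X$, that is, when it evaluates to true with the variables in $X$ true and all others false.

\subsection{The construction for the base 3}
We want a marked vertex to carry $\log 3$ bits of an assignment: it lies in $P$, in the interior, or outside $U$. Two issues arise. First, player 0 can decide to avoid a vertex, but it is her opponent who decides which vertices go into $P$. We let her choose $P$ through the \emph{order} in which she gives up a small number of additional vertices. Second, the arena can test $P$ or $U$, but cannot evaluate a circuit on both at once. We therefore let the players walk down a formula, recording their choices in pairs of vertices as in reductions from quantified Boolean formulas \cite{hd}. Only a leaf then remains to be tested.

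\subsubsection{Encoding assignments}
Fix a constant $s$ divisible by 3. A \emph{split} of a block of $s$ elements is a pair $P\subseteq U$ of its subsets with $|P|=s/3$ and $|U|=2s/3$. The number of splits is the largest trinomial coefficient, so it is at least $3^s/(s+1)^2$. Put $q=\lfloor\log(3^s/(s+1)^2)\rfloor$, which is positive for large $s$. Fix a map from the splits onto $\{0,1\}^q$.

Let a circuit with $N$ inputs and depth $d_0$ be given. Take $T=\lceil N/q\rceil$ disjoint blocks $B_1,\dots,B_T$, with union $B$. A split of $B$ is a pair $(P,U)$ that splits every block. Each split of $B$ encodes an assignment, and each assignment is encoded by some split.

For $x\in B$, introduce variables $p_x$ and $u_x$, meaning $x\in P$ and $x\in U$. Both $P$ and $U$ have prescribed sizes in a block. Hence a given split of a block is recognized by a conjunction of unnegated variables, and each input literal is a disjunction of such conjunctions.

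Unfold the circuit into a formula, push the negations to the inputs, and substitute these disjunctions. We get a monotone formula $\varphi$, without constants, that is true on some split of $B$ if and only if the circuit is satisfiable. By duplicating subformulas, we make $\varphi$ a complete binary tree of depth $d\le 2d_0+\OO(1)$, with OR gates at even depths and AND gates at odd depths. Its nodes are the binary strings $a$ with $|a|\le d$, and $\varphi_a$ is the subformula at $a$.

\subsubsection{The arena}
The marked vertices are
\begin{itemize}
\item the elements of $B$;
\item a set $S$ of $T$ \emph{signals};
\item pairs $C_t=\{c_t^0,c_t^1\}$, for $t=1,\dots,d$;
\item two vertices $y$ and $z$.
\end{itemize}
Thus $k=(s+1)T+2d+2$. We call the marked vertices other than $y$ and $z$ \emph{plain}.

Define monotone formulas $\alpha_a$ and $\beta_a$ over $W$. At a leaf $a$ labelled $p_x$, put $\alpha_a=x$ and $\beta_a=z$. At a leaf labelled $u_x$, put $\alpha_a=y$ and $\beta_a=x$. For $|a|=t-1<d$ put
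\begin{align*}
\alpha_a&=(c_t^0\wedge\alpha_{a0})\vee(c_t^1\wedge\alpha_{a1}),\\
\beta_a&=(c_t^0\wedge\beta_{a0})\vee(c_t^1\wedge\beta_{a1}).
\end{align*}
Let $\alpha$ and $\beta$ be the formulas at the root, and let
\[f_z=(y\wedge\alpha)\vee\bigvee S,\qquad f_y=z\wedge\beta,\qquad f_w=z\]
for plain $w$. Each marked vertex $w$ has one outgoing edge, leading to the root of $f_w$. So $w\in F(X)$ if and only if $f_w$ is true on $X$. The arena has $\OO(2^d+k)$ edges.

\subsubsection{The winning condition}
Let $M=\binom{s}{s/3}$. In each block, index the subsets of size $s/3$ by $\mathbb Z_M$. The condition depends on a labelling $\lambda:S\to\mathbb Z_M$.

For $S'\subseteq S$ with $j=|S\setminus S'|\ge1$, let $H(S')$ be the subset of $B_j$ with index $\sum_{\sigma\in S\setminus S'}\lambda(\sigma)$. Put $H(S)=\emptyset$. Whether $Y\subseteq W$ belongs to $\Omega$ is decided by the first applicable rule below.
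\begin{enumerate}
\item If $Y$ meets $H(Y\cap S)$, then $Y\in\Omega$.
\item If $Y$ contains a signal, then $Y\notin\Omega$.
\item If $|Y\cap B_i|>s/3$ for some $i$, then $Y\notin\Omega$.
\item If $Y$ meets some $C_t$, take the least such $t$. For odd $t$, $Y\in\Omega$ iff $|Y\cap C_t|=1$. For even $t$, $Y\in\Omega$ iff $|Y\cap C_t|=2$.
\item Otherwise, $Y\in\Omega$ iff $y\in Y$.
\end{enumerate}
Call the resulting game $\G_\lambda$.

\subsection{Proof of Theorem \ref{T:three}}
For a node $a=a_1\dots a_t$, put $C_a=\{c_1^{a_1},\dots,c_t^{a_t}\}$. We begin with three observations.

\smallskip\noindent
(O1) If $X$ contains neither $y$, nor $z$, nor a signal, then $F(X)=\emptyset$. This is immediate from the formulas $f_w$.

\smallskip\noindent
(O2) If $(P,U)$ is a split and $\varphi_a$ is true on it for a leaf $a$, then $F(X)=W$ for all $X\supseteq U\cup C_a\cup\{y,z\}$. Indeed, both $\alpha_a$ and $\beta_a$ are true on $X$.

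\smallskip\noindent
(O3) Let $(P',U')$ be a window whose interior contains $z$ and a set $X$ of plain vertices. If player 0 wins $(P',U'\setminus X)$, then she wins $(P',U')$. If player 1 wins $(P'\cup X,U')$, then he wins $(P',U')$. In both cases the player wins from the interior vertices outside $X$ by monotonicity, and the only move from $X$ leads to $z$.

\smallskip
Whenever we apply Lemma \ref{L:round}(1) below, its hypothesis on $F$ holds by (O1).

\begin{lemma}\label{L:formula}
Let $(P,U)$ be a split of $B$ with $H(\emptyset)\subseteq P$. For a node $a$ of depth $t$, put
\[P_a=P\cup C_a,\qquad U_a=U\cup C_a\cup\{y,z\}\cup\bigcup_{i>t}C_i.\]
Player 0 wins $(P_a,U_a)$ if $\varphi_a$ is true on $(P,U)$, and player 1 wins it otherwise.
\end{lemma}
\begin{proof}
Rules 1--3 do not apply to any subset of $U_a\setminus P_a$. We use downward induction on $t$.

Let $a$ be a leaf. A subset of the interior is in $\Omega$ exactly when it contains $y$. On $P_a+y$ and on $U_a$, the formulas $\alpha$ and $\beta$ agree with $\alpha_a$ and $\beta_a$. There are three cases.

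\smallskip\noindent
{\em Case 1: $\varphi_a$ is true.} Then $z\in F(P_a+y)$. Since plain vertices lead to $z$, player 0 wins $(P_a+y,U_a)$. By (O2), Lemma \ref{L:round}(0) applies to the single set $\{y\}$.

\smallskip\noindent
{\em Case 2: $\varphi_a=u_x$ and $x\notin U$.} Then $y\notin F(U_a)$, so player 1 wins from $y$. From $z$ the token goes to a signal, which is outside $U_a$, or to the gate $y\wedge\alpha$, where player 1 chooses $y$. So he wins from $z$, and hence from the plain vertices of the interior.

\smallskip\noindent
{\em Case 3: $\varphi_a=p_x$ and $x\notin P$.} Then $F(P_a+y)=\emptyset$. From any marked vertex, player 1 can ensure that all later marked vertices avoid $P_a+y$. Such a play stops outside $U_a$, or visits $y$ only finitely often. In both cases he wins.

\smallskip
Now let $t<d$, and write $c^b=c_{t+1}^b$. The window of the child $ab$ is $(P_a+c^b,\,U_a-c^{1-b})$. Rule 4 decides every subset of the interior that meets $C_{t+1}$. When player 0 is to win, some leaf below her chosen child is true, so (O2) supplies the hypothesis on $F$ in Lemma \ref{L:round}(0).

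Suppose that $a$ is an OR gate. If the child $ab$ is true, Lemma \ref{L:round}(0) with the set $\{c^b\}$ shows that player 0 wins $(P_a,U_a-c^{1-b})$. By (O3) she wins $(P_a,U_a)$. If both children are false, then by (O3) player 1 wins both windows $(P_a,U_a-c^{1-b})$. Lemma \ref{L:round}(1) with $\{c^0\}$ and $\{c^1\}$ shows that he wins $(P_a,U_a)$.

Suppose that $a$ is an AND gate. If the child $ab$ is false, Lemma \ref{L:round}(1) with the set $\{c^{1-b}\}$ shows that player 1 wins $(P_a+c^b,U_a)$. By (O3) he wins $(P_a,U_a)$. If both children are true, then by (O3) player 0 wins both windows $(P_a+c^b,U_a)$. Lemma \ref{L:round}(0) with $\{c^0\}$ and $\{c^1\}$ finishes the proof.
\end{proof}

Let $\tau=\sigma_1\dots\sigma_j$ be a sequence of distinct signals. Put
\begin{gather*}
S_\tau=S\setminus\{\sigma_1,\dots,\sigma_j\},\qquad U^\tau=W\setminus\{\sigma_1,\dots,\sigma_j\},\\
P^\tau=\bigcup_{1\le i\le j}H(S_{\sigma_1\dots\sigma_i}).
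\end{gather*}
The empty sequence gives the window $(\emptyset,W)$. If $j=T$, then $P^\tau$ contains $H(\emptyset)$ and has $s/3$ elements in each block.

\begin{lemma}\label{L:unsat}
If $\varphi$ is false on every split, then player 1 wins $(\emptyset,W)$ in every $\G_\lambda$.
\end{lemma}
\begin{proof}
We show that he wins every $(P^\tau,U^\tau)$, by downward induction on $j=|\tau|$.

Let $j=T$. Apply Lemma \ref{L:round}(1) to the sets $B\setminus U$, where $U$ ranges over the sets such that $(P^\tau,U)$ is a split. Removing $B\setminus U$ from $U^\tau$ gives the window of Lemma \ref{L:formula} at the root, which player 1 wins. A subset of the interior with at most $s/3$ elements in each block misses one of the sets $B\setminus U$. So every transversal has more than $s/3$ elements in some block. It contains no signal and misses $H(\emptyset)$, so it is outside $\Omega$ by rule 3.

Let $j<T$. Apply Lemma \ref{L:round}(1) to the singletons of $S_\tau$. A transversal $Y$ satisfies $Y\cap S=S_\tau$ and misses $H(S_\tau)\subseteq P^\tau$. It is outside $\Omega$ by rule 2. For $\sigma\in S_\tau$, player 1 wins $(P^{\tau\sigma},U^{\tau\sigma})$ by induction. By (O3) he wins $(P^\tau,U^\tau-\sigma)$, as required.
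\end{proof}

\begin{lemma}\label{L:sat}
Fix orders on $S$ and $\mathbb Z_M$. If $\varphi$ is true on some split, then there is a nondecreasing $\lambda$ such that player 0 wins $(\emptyset,W)$ in $\G_\lambda$.
\end{lemma}
\begin{proof}
Let $\varphi$ be true on $(P,U)$. Let $h_j$ be the index of $P\cap B_j$, and put $h_0=0$. Let $\lambda$ list the differences $h_j-h_{j-1}$, for $j=1,\dots,T$, in nondecreasing order. Then the signals can be enumerated as $\sigma_1,\dots,\sigma_T$ with $\lambda(\sigma_j)=h_j-h_{j-1}$. For this sequence, $P^{\sigma_1\dots\sigma_T}=P$.

We show that player 0 wins $(P^\tau,U^\tau)$ for every prefix $\tau$ of the sequence, by downward induction. For the full sequence this follows from Lemma \ref{L:formula} at the root and (O3).

Let $\tau$ be a proper prefix and let $\sigma$ be the next signal. By (O3), it suffices to show that she wins $(P^\tau,U^{\tau\sigma})$. We have $F(U^{\tau\sigma})=W$ by (O2). Apply Lemma \ref{L:round}(0) to the set $H(S_{\tau\sigma})$ together with the singletons of $S_{\tau\sigma}$. All transversals are in $\Omega$ by rule 1. Adding $H(S_{\tau\sigma})$ to $P^\tau$ gives $(P^{\tau\sigma},U^{\tau\sigma})$, which she wins by induction.

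It remains to consider $(P^\tau+\sigma',U^{\tau\sigma})$ for a signal $\sigma'\in S_{\tau\sigma}$. From $z$ she can force the token to $\sigma'$. So she wins from $z$ and from all plain vertices of the interior. From $y$ she can force the token into $U^{\tau\sigma}-y$, because $y\in F(U^{\tau\sigma})$ and $y$ does not occur in $f_y$. So she wins from $y$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:three}]
We may assume $\varepsilon\le1$. As $s$ grows, $(s+1)/q$ tends to $1/\log3$. Fix $s$ and $\gamma>0$ with $(3-\varepsilon)^{(s+1)/q}\le2^{1-\gamma}$.

By Lemmas \ref{L:unsat} and \ref{L:sat}, the circuit is satisfiable if and only if player 0 wins from $z$ in $\G_\lambda$ for some nondecreasing $\lambda$. There are at most $(T+1)^M$ such labellings, a polynomial in $N$. The table of each condition is built in time $2^kk^{\OO(1)}$.

Since $k\le(s+1)N/q+4d_0+\OO(1)$ and $m=\OO(4^{d_0}+k)$, the total time is
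\[2^{(1-\gamma)N+\OO(d_0)}N^{\OO(1)}.\]
This is $\OO(2^{(1-\delta)N})$ when $d_0\le\delta N$ and $\delta$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{T:two}}
Now let $s$ be even, $q=\lfloor\log(2^s/(s+1))\rfloor$ and $T=\lceil N/q\rceil$. A \emph{half} is a subset of $B=B_1\cup\dots\cup B_T$ with $s/2$ elements in each block. Since $\binom{s}{s/2}\ge2^q$, the halves encode all assignments, block by block. As before, each input literal is a monotone function of constant size on halves.

Computing every gate together with its negation, we obtain monotone circuits $\psi$ and $\bar\psi$ over $B$, of size $\OO(L)$. On halves they compute the given circuit and its negation. The two games below have $k\le(s+1)T$ and $m=\OO(L)$. As $(s+1)/q$ tends to 1, the theorem follows by choosing $s$ large enough.

\smallskip\noindent
{\em Part (a).} Let $W=B\cup\{y_1,\dots,y_T\}$. An unmarked vertex $z$ of player 1 has edges to all $y_i$. Each $y_i$ leads to the output gate of $\psi$, and each $x\in B$ leads to $z$. The Rabin pairs are $(\{y_i\},X)$, for all $i$ and all $X\subseteq B_i$ of size $s/2$.

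If $\psi$ is true on a half $U$, player 0 forces the token into $U$ at every pass through $\psi$. Some $y_i$ is visited infinitely often, and the pair $(\{y_i\},B_i\setminus U)$ is satisfied.

Conversely, suppose that she wins from $z$. A player who wins with a Rabin condition has a winning strategy that depends only on the current vertex \cite{zielonka}. Fix one, and let $U\subseteq B$ be the set of vertices reachable from the output gate under it. Then $\psi$ is true on $U$. If $|U\cap B_i|>s/2$, player 1 could always choose $y_i$, visit all of $U$ infinitely often, and violate every pair. So $U$ is contained in a half, on which $\psi$ is true.

Exchanging the players gives the result for Streett conditions.

\smallskip\noindent
{\em Part (b).} Let $W=B$, and write $B_{>i}$ for the union of the blocks after $B_i$. Each $x\in B_i$ belongs to player 0. It has edges to the output gate of $\bar\psi$ and to all of $B_{>i}$. Since $|B|=\OO(L)$, the edges to $B_{>i}$ can be routed through a chain of $T$ unmarked vertices of player 0, the $i$th of which leads to $B_{i+1}$ and to the next one; this keeps $m=\OO(L)$. Put
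\[\Omega=\{X\cup B_{>i} : 1\le i\le T,\ X\subseteq B_i,\ |X|>s/2\}.\]
We show that player 0 wins from the output gate if and only if $\bar\psi$ is true on every half. In a play $\rho$, let $B_i$ be the first block that meets $\Inf(\rho)$. From some time on, $B_i$ is entered only from the circuit.

If $\bar\psi$ is false on a half $P$, player 1 avoids $P$ at every pass through the circuit. Then $|\Inf(\rho)\cap B_i|\le s/2$, and he wins.

Otherwise, player 0 orders $B$ by the time of the last visit, with unvisited vertices first. At each pass she forces the token into the half formed by the $s/2$ least recently visited vertices of each block. On arriving in $B_j$, she moves to the least recently visited vertex of $B_{>j}$, if $j<T$, and then returns to the output gate. The visits to $B_i$ ensure $B_{>i}\subseteq\Inf(\rho)$. If $|\Inf(\rho)\cap B_i|\le s/2$, then eventually her chosen half would miss $\Inf(\rho)\cap B_i$, which is impossible. So she wins. \hfill$\square$

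\section{Applications}

The first application concerns nondeterministic automata on infinite trees over a ranked alphabet. A transition consists of a state, a letter, and a nonempty tuple of successor states. A run is accepting if, on every branch, the set of states seen infinitely often belongs to $\Omega$.

Emptiness is decided by the following standard game \cite{gh,zielonka}. At a state, player 0 chooses a transition. Player 1 then chooses one of its successor states. States without transitions can be removed beforehand, together with the transitions that use them, in linear total time. The states are marked and the transitions are not. Theorems \ref{T:general} and \ref{T:rabin} give the following result.

\begin{theorem}
Consider a tree automaton with $n$ states and transitions of total size $m$.
\begin{enumerate}
\item For a M\"uller condition, emptiness can be decided in time $\OO(2^nm+n3^n)$.
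\item For a Rabin or Streett condition with $r$ pairs, emptiness can be decided in time $\OO(2^n(m+n^3+r))$. \qed
\end{enumerate}
\end{theorem}

On this game, the algorithms of \cite{mcn,nry} have a factor $n!$, and the bound of \cite{lkx} is exponential in the number of transitions.

When the rank is unbounded, the base 3 is optimal under the assumption behind Theorem \ref{T:three}. Indeed, the formulas $f_w$ have disjunctive normal forms of total size $\OO(d2^d+k)$. Taking their terms as transitions gives an automaton whose game has the same $F$ and $\Omega$ as $\G_\lambda$. By Theorem \ref{T:char}, it has the same winning marked vertices.

The second application is to coloured games, in which some vertices carry colours and the winner depends on the colours seen infinitely often. Take $W$ to be the set of coloured vertices. The table of $\Omega$ is obtained by evaluating the condition $2^{|W|}$ times, and Rabin or Streett pairs of colours become pairs of vertex sets.

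\begin{theorem}
A game with $b$ coloured vertices, whose condition can be evaluated in polynomial time, can be solved in time $3^b$ times a polynomial in its size. For Rabin and Streett conditions, $3^b$ can be replaced by $2^b$. \qed
\end{theorem}

\end{document}
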